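# Bounding False Alarm Rates of Sub-Dominant Quasi-normal Modes without Injections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black hole spectroscopy requires a reliable measure of how often noise imitates a second ringdown mode. Because the onset of the ringdown is unknown, searches scan over start times, and their false alarm probabilities are estimated from a few hundred simulated signals. For GW190521 such a study suggested that the time-maximized $(3,3,0)$ Bayes factor exceeds a value $b$ with probability about $1/b$. In this paper we replace these estimates by proven bounds, valid in Gaussian noise for every threshold, noise spectrum and grid of start times. For the Bayes factor used on GW190521 we show that the prior-averaged false alarm probability is at most $1.48/b$, or $1.08/b$ if the amplitude range is set at one fixed time. We trace this to the nearly equal damping times of the two modes. For the first overtone the $1/b$ rule can fail by a factor of about three. We then derive a closed-form, asymptotically sharp bound for the time-maximized likelihood ratio. From it we construct a test whose false alarm probability is controlled for each individual mass, spin, amplitude and onset time, at any signal-to-noise ratio. For loud signals this test loses no sensitivity to one that is given the true parameters of the dominant mode.

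## I. Introduction

In general relativity the remnant of a binary black hole merger relaxes by emitting quasi-normal modes. Their frequencies and damping times are labelled by integers $(\ell,m,n)$ and depend only on the remnant's mass and spin [1]. Measuring two modes therefore tests the Kerr nature of the remnant [2]. The time at which this description becomes valid is uncertain, so analyses are repeated at many start times. Each repetition gives noise another chance to imitate a mode.

Current estimates of this risk come from simulated signals ("injections"). Capano et al. reported a $(3,3,0)$ mode in GW190521 [3], and then calibrated their time-maximized Bayes factor with 500 injections [4]. Lu et al. set 1% thresholds for the quasi-normal mode rational filter from 200 injections at a fixed start time [5]. Thresholds of that kind are used in the latest catalogue tests [6]. Such studies apply to one injection population, and they cannot reach probabilities below the inverse of the number of injections. A $5\sigma$ claim would need about $10^7$ of them. Vallisneri related Bayes factors to false alarm probabilities analytically, at high signal-to-noise ratio (SNR) and without a scan over start times [7]. We know of no proven bound for a ringdown scan.

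Our tools come from sequential statistics. A Bayes factor with fixed priors, monitored as data accumulate, exceeds $b$ with prior-averaged probability at most $1/b$ [8,9]. See [10] for extensions and [11] for a recent account aimed at physicists. Moving the start time backwards also accumulates data. However, ringdown priors are reset at every start time, so the classical result does not apply. It also gives no control for an individual mass and spin.

We answer three questions. Firstly, when does the $1/b$ rule hold for a scan? Secondly, what is the trials factor of a scan of the likelihood ratio? Thirdly, can false alarms be controlled for every signal separately, without assuming that the signal is loud? The answers are Theorems 1, 2 and 3.

Section II describes the likelihood and Sec. III defines a false alarm. Section IV treats the Bayes factor, Sec. V the likelihood ratio, and Sec. VI the unknown mass and spin. Two longer proofs are in the appendices. We analyse no data and perform no simulations.

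### A. GW190521

Reference [3] scanned start times in steps of 1 ms around a reference time $t_{\rm ref}$. The Bayes factor for the $(3,3,0)$ mode peaked at $56\pm1$ at $t_{\rm ref}+6$ ms. The dominant mode had an SNR of about 12 and a damping time of about 26 ms.

Reference [4] analysed its injections in steps of 3 ms over $t_{\rm ref}+[0,24]$ ms. Ten of the 500 exceeded 56. This gives the estimate 0.02, with a one-sided 95% upper limit of 0.034. Siegel et al. have proposed a different identification of the modes [12]. Our results do not bear on that question.

## II. Basics of ringdown detection

Let $s=h+n$ be the vector of samples from all detectors. The noise $n$ is zero-mean Gaussian with a known, positive definite covariance $C$. Stationarity is needed only in Proposition 2.

Start times are taken from a finite grid with end points $t_a<t_b$, and $T=t_b-t_a$. The sky position and the end of the data are fixed. At start time $t$ we discard all samples with geocentric time before $t$ [13]. The two-second gate of [3,4] does the same, provided noise correlations across the gate are negligible, which we assume.

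Writing $u_t$ and $C_t$ for the restrictions to the retained samples, define

$$
\langle u,v\rangle_t=u_t^{\top}C_t^{-1}v_t,\qquad
L_t(h)=\exp\!\left[\langle h,s\rangle_t-\tfrac12\|h\|_t^2\right]. \tag{1}
$$

Let $P_h$ be the distribution of the data when the signal is $h$, and let $\mathbb E_0$ denote expectation in pure noise. For any event $E$ determined by the samples retained at $t$,

$$
P_h(E)=\mathbb E_0\!\left[L_t(h)\,1_E\right]. \tag{2}
$$

The samples retained at a later time $t'\ge t$ are a subset of those retained at $t$. Inserting the noise covariance in Eq. (1) therefore gives

$$
\mathbb E_0\!\left[\langle u,s\rangle_t\,\langle v,s\rangle_{t'}\right]=\langle u,v\rangle_{t'}. \tag{3}
$$

We write $\tau_0$ and $\tau_1$ for the damping times of the dominant and sub-dominant modes, and set

$$
\Delta=\frac1{\tau_1}-\frac1{\tau_0}.
$$

## III. Selection of control signals

The null model is a family of waveforms $h_\eta$ without the mode being sought. A *control signal* equals some $h_\eta$ from an unknown onset time $t_*$ onwards, and is arbitrary before. A *false alarm* is a detection reported at a start time $t\ge t_*$. A detection before $t_*$ is not counted, because the null model does fail there.

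A report at time $t$ will depend only on the samples retained at $t$. Replacing the control signal by $h_\eta$ at all times therefore leaves the false alarm probability unchanged. Counting reports at $t<t_*$ as well can then only increase it. So it suffices to prove our bounds for $t_*\le t_a$, and they hold for every onset time.

Waveform errors can also be included. Suppose that after $t_*$ the true signal differs from $h_\eta$ by a residual of SNR at most $\epsilon$. By the Neyman–Pearson lemma, a bound $\alpha$ becomes $\Phi(\Phi^{-1}(\alpha)+\epsilon)$, where $\Phi$ is the standard normal distribution function. This expression is concave in $\alpha$, so it also applies to averages over a population.

## IV. Statistical significance of the Bayes factor

### A. Priors that change with the start time

Label waveforms by parameters $\lambda$ defined at $t_a$. A prior imposed at start time $t$ then becomes a $t$-dependent density for $\lambda$. Call these densities $\pi_{0,t}$ for the null model and $\pi_{1,t}$ for the two-mode model. The evidences and Bayes factor are

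$$
Z_i(t)=\int L_t(h_\lambda)\,\pi_{i,t}(\lambda)\,d\lambda,\qquad B(t)=\frac{Z_1(t)}{Z_0(t)}.
$$

Define

$$
m_+=\int\max_t\pi_{1,t}\,d\lambda,\qquad m_-=\int\min_t\pi_{0,t}\,d\lambda ,
$$

and assume $m_->0$. The quantity $m_+$ is analogous to Shtarkov's normalizing constant in coding theory [14].

**Theorem 1.** *Draw the control signal from the density $\nu=\min_t\pi_{0,t}/m_-$. Then for every $b>0$,*

$$
P_\nu\!\left(\max_tB(t)\ge b\right)\le\frac{\kappa}{b},\qquad \kappa=\frac{m_+}{m_-}. \tag{4}
$$

*Proof.* Let $E_t$ be the event that $t$ is the latest grid time with $B\ge b$. It depends only on the samples retained at $t$, and $Z_0(t)\le Z_1(t)/b$ on it. Using Eq. (2) twice,

$$
m_-P_\nu(E_t)\le\mathbb E_0[Z_0(t)1_{E_t}]\le\frac1b\,\mathbb E_0[Z_1(t)1_{E_t}]
\le\frac1b\int\max_{t'}\pi_{1,t'}(\lambda)\,P_{h_\lambda}(E_t)\,d\lambda .
$$

The events $E_t$ are disjoint, so $\sum_tP_{h_\lambda}(E_t)\le1$. Summing over $t$ gives Eq. (4). ∎

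If the priors do not change with $t$, then $\kappa=1$ and we recover the inequality of Ville and Robbins [8,9].

### B. Application to GW190521

The statistic of [3,4] is $Z_{220+330}/\max\{Z_{220},Z_{220+221}\}$. It never exceeds $B=Z_{220+330}/Z_{220}$, so it suffices to bound $B$.

At each start time, Table I of [4] takes the phases to be uniform, $\ln A_{220}$ uniform on an interval of length $D=\ln10^5$, and the ratio $r=A_{330}/A_{220}$ uniform on $[0,R]$ with $R=0.5$. The mass is uniform on $[100,500]\,M_\odot$ and the spin uniform on $[-0.99,0.99]$. Fix the mass and spin, and refer the other parameters back to $t_a$.

* The phases are shifted and remain uniform. The orientation angles do not change.
* The interval for $\ln A_{220}$ is translated by $(t-t_a)/\tau_0$. The maximum of these densities integrates to at most $1+T/(D\tau_0)$. The minimum integrates to at least $1-T/(D\tau_0)$.
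* The range of $r$ becomes $[0,Re^{(t-t_a)\Delta}]$. Let $R_-$ and $R_+$ be the smallest and largest upper limits. The maximum of these densities is $1/R_-$ on $[0,R_-]$ and at most $1/r$ on $[R_-,R_+]$. It integrates to at most $1+\ln(R_+/R_-)=1+T|\Delta|$.

The maximum of a product is at most the product of the maxima. With a bar denoting the prior average over mass and spin,

$$
m_+\le\overline{\left(1+\frac{T}{D\tau_0}\right)\left(1+T|\Delta|\right)},\qquad
m_-\ge1-\overline{\frac{T}{D\tau_0}} . \tag{5}
$$

The population $\nu$ is the single-mode prior, restricted to signals whose amplitude stays within the prior range throughout the scan.

Over the spin range, the tabulated Kerr frequencies [15] satisfy $M_f/\tau_{220}\le0.09$ and $M_f|\Delta|\le0.004$ in geometric units. For $T=24$ ms, the mass prior gives $\overline{T/M_f}=19.6$ and $\overline{(T/M_f)^2}=475$. Hence $m_+\le1.25$ and $m_-\ge0.846$, so that

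$$
P_\nu\!\left(\max_tB(t)\ge b\right)\le\frac{1.48}{b}. \tag{6}
$$

For $b=56\pm1$ this is below $0.027$. The bound covers the 1 ms grid that was used on the event, and any finer grid in the same window.

Most of the excess over $1/b$ comes from moving the limits on $A_{220}$. Suppose instead that they are imposed once, at $t_a$, while $r$ is still reset at each start time. Then the null prior is independent of $t$, and

$$
\kappa\le1+T\,\overline{|\Delta|}\le1.08 . \tag{7}
$$

At $t_{\rm ref}+6$ ms this change moves each limit of a five-decade range by at most a factor of three. The observed Bayes factor is unaffected unless the posteriors reach those limits. We do not expect that at SNR 12, but have not checked it against the samples. Under that condition, the bound for GW190521 is below $0.020$.

### C. Sharpness and the case of overtones

Equation (7) is close to $1$ because $\tau_{330}\approx\tau_{220}$. To see that this matters, consider an idealized search. The dominant mode is known and has SNR $\rho$ at $t=0$. Both modes are circularly polarized, and both polarizations are observed in white noise. The scan is continuous over $[-T,0]$. At each start time the sub-dominant mode has a uniform phase, and an SNR uniform between zero and $R\rho e^{-t/\tau_0}$. Theorem 1, applied to increasingly fine grids, holds with $\kappa=1+T|\Delta|$.

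**Proposition 1.** *In this search, let $b\to\infty$ with $R\rho=\sqrt{2\ln b}$. Then*

$$
\liminf\;b\,P\!\left(\sup_tB(t)\ge b\right)\ge\frac{\tau_0}{\tau_1}\left(1-e^{-T/\tau_0}\right), \tag{8}
$$

*whereas $b\,P(B(t)\ge b)\to0$ at each fixed $t$.*

The proof is in Appendix A. In this model the $1/b$ behaviour is produced by the scan, and is absent at a single start time.

For example, take $T=3\tau_0$ and a non-spinning remnant, for which $M_f/\tau=0.0890$, $0.0927$ and $0.2739$ for the $(2,2,0)$, $(3,3,0)$ and $(2,2,1)$ modes [15]. For the $(3,3,0)$ mode, the worst-case coefficient of $1/b$ lies between $0.98$ and $1.13$, so our bound is nearly attained. For the overtone it is at least $2.9$, and the $1/b$ rule is false. Theorem 1 also gives the remedy: imposing all amplitude priors at one fixed time restores $\kappa=1$.

## V. Statistical significance of the likelihood ratio

Theorem 1 averages over a population. To obtain a bound for each signal, we first treat nuisance parameters that enter linearly.

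Let $\mathcal N$ be a linear space of nuisance waveforms, such as the dominant mode with free amplitudes. Let $g_1,\dots,g_d$ span the sub-dominant mode. The number $d$ is even: it is 2 for a fixed polarization state, and 4 if the network measures both polarizations freely. Twice the log likelihood ratio is

$$
X_t=\min_{v\in\mathcal N}\|s-v\|_t^2-\min_{v\in\mathcal N,\;c\in\mathbb R^d}\|s-v-c\cdot g\|_t^2 . \tag{9}
$$

Let $g_{i,t}^\perp$ be the part of $g_i$ orthogonal to $\mathcal N$ in $\langle\cdot,\cdot\rangle_t$. Set $z_{t,i}=\langle g_{i,t}^\perp,s\rangle_t$ and $(G_t)_{ij}=\langle g_{i,t}^\perp,g_{j,t}^\perp\rangle_t$, and assume that $G_{t_b}$ is positive definite. Then $X_t=z_t^\top G_t^{-1}z_t$. The length of the scan enters through the single number

$$
\Lambda=\tfrac12\ln\frac{\det G_{t_a}}{\det G_{t_b}} . \tag{10}
$$

Write $Q_d(u)=e^{-u/2}\sum_{j<d/2}(u/2)^j/j!$ for the tail probability of $\chi^2_d$.

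**Theorem 2.** *For every signal in $\mathcal N$, every grid, and all $u,\xi>0$,*

$$
P\!\left(\max_tX_t\ge u\right)\le
\frac{1}{1-e^{-\xi}}\left[\xi\,Q_d(u)+\Lambda\,\frac{(u/2)^{d/2}e^{-u/2}}{\Gamma(d/2+1)}\right]. \tag{11}
$$

*Proof.* A signal in $\mathcal N$ does not affect $z_t$, so we may work in pure noise. For $t\le t'$, the difference $g^\perp_{i,t}-g^\perp_{i,t'}$ lies in $\mathcal N$. Equation (3) then shows that the covariance of $z_t$ with $z_{t'}$ is $G_{t'}$.

Number the grid from the latest time to the earliest, $j=0,\dots,J$. By the last paragraph, $z_j$ has independent Gaussian increments with covariances $G_{j+1}-G_j$. Each $X_j$ is $\chi^2_d$ distributed. Let $\mathbb E_j$ denote expectation given $z_0,\dots,z_j$.

*Step 1: growth.* Put $Y_j=e^{X_j/2}$. A Gaussian integral gives

$$
\frac{Y_j}{\sqrt{\det G_j}}=(2\pi)^{-d/2}\int\exp\!\left(c\cdot z_j-\tfrac12c^\top G_jc\right)dc .
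$$

For each $c$ the integrand is a positive martingale. Hence

$$
\mathbb E_jY_{j+1}=q_jY_j,\qquad q_j=\sqrt{\det G_{j+1}/\det G_j}\ge1,\qquad \sum_j\ln q_j=\Lambda .
$$

*Step 2: truncation.* For $a>0$ define $\delta_j(a)=\mathbb E_j\min(Y_{j+1},a)-\min(Y_j,a)$. Jensen's inequality gives $\mathbb E_j\min(Y_{j+1},a)\le\min(q_jY_j,a)$. Also, all $Y_j$ have the same distribution. Therefore

$$
\delta_j(a)\le(q_j-1)\,Y_j1_{Y_j<a},\qquad\mathbb E\,\delta_j(a)=0. \tag{12}
$$

Set $y=e^{u/2}$ and $y_0=ye^{-\xi}$, and define

$$
f(Y)=\min(Y,y)-\min(Y,y_0),\qquad K_j=(q_j-1)Y_j1_{Y_j<y}-\delta_j(y_0).
$$

Equation (12) with $a=y_0$ shows that $K_j\ge0$. With $a=y$ it shows that $\mathbb E_jf(Y_{j+1})-f(Y_j)\le K_j$. It also gives $\mathbb EK_j=(q_j-1)V$, where

$$
V=\mathbb E\!\left[Y_j1_{Y_j<y}\right]=(2\pi)^{-d/2}\int_{|x|^2<u}dx=\frac{(u/2)^{d/2}}{\Gamma(d/2+1)} .
$$

*Step 3: stopping.* The process $f(Y_j)-\sum_{i<j}K_i$ is a bounded supermartingale. Stop it at the first $j$ with $Y_j\ge y$, or at $J$ if there is none. Since $f\ge0$, $K_i\ge0$, and $f(Y)=y-y_0$ for $Y\ge y$,

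$$
(y-y_0)\,P\!\left(\max_jX_j\ge u\right)\le\mathbb Ef(Y_0)+V\sum_j(q_j-1). \tag{13}
$$

The function $xP(Y_0>x)$ equals $x$ for $x<1$ and $\sum_{i<d/2}(\ln x)^i/i!$ for $x\ge1$, so it is non-decreasing. Thus

$$
\mathbb Ef(Y_0)=\int_{y_0}^yP(Y_0>x)\,dx\le yQ_d(u)\int_{y_0}^y\frac{dx}x=\xi\,yQ_d(u).
$$

*Step 4: refinement.* Split every increment of $z_j$ into many independent, identically distributed Gaussian parts. The refined process contains the original one, so its maximum is at least as large. It has the same $\Lambda$, and Steps 1–3 apply to it. As the number of parts grows, $\max_jq_j\to1$ and $\sum_j(q_j-1)\to\Lambda$. Dividing Eq. (13) by $y-y_0=y(1-e^{-\xi})$ gives Eq. (11). ∎

The integral in Step 1 is the method of mixtures [9,16]. Combined directly with Ville's inequality, as in [16], it makes the bound grow like $e^\Lambda$. Steps 2 and 3 reduce the growth to linear.

The coefficient of $\Lambda$ cannot be lowered. For a $d$-dimensional Brownian motion $W$ and fixed $\Theta>1$, it is known [17] that as $u\to\infty$,

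$$
P\!\left(\sup_{1\le v\le\Theta}\frac{|W(v)|^2}{v}\ge u\right)\sim\ln\Theta\;\frac{(u/2)^{d/2}e^{-u/2}}{\Gamma(d/2)} .
$$

This is the continuous limit of our setting when all $G_t$ are proportional, with $\Lambda=(d/2)\ln\Theta$. Equation (11) with $\xi=\ln u$ has the same asymptotic form. Unlike that formula, it is a bound at every threshold, and it allows the $G_t$ to be arbitrary. This is needed for real-valued modes in coloured noise.

For ringdowns, $\Lambda$ does not depend on the noise spectrum.

**Proposition 2.** *Suppose the noise is stationary with a spectrum bounded away from zero, $T$ is a multiple of the sampling interval, and $\mathcal N$ is invariant under time translations. As the end of the data tends to infinity, $\Lambda\to dT/\tau_1$.*

*Proof.* Show the end time $t_e$ explicitly. By stationarity, fitting on $[t_b,t_e+T]$ is equivalent to fitting on $[t_a,t_e]$ with all waveforms translated by $T$. The translation maps $\mathcal N$ to itself. On each pair of sub-dominant amplitudes it acts as a rotation times $e^{-T/\tau_1}$, so its determinant is $e^{-dT/\tau_1}$. Hence

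$$
\det G_{t_b}(t_e+T)=e^{-2dT/\tau_1}\det G_{t_a}(t_e).
$$

Each $G_t(t_e)$ increases with $t_e$, and is bounded because the mode has finite SNR. Both sides therefore converge, and the claim follows from Eq. (10). ∎

Any span of modes with free amplitudes and phases is translation invariant. For $d=2$ and long data segments, Eq. (11) becomes

$$
P\!\left(\max_tX_t\ge u\right)\le\frac{\xi+uT/\tau_1}{1-e^{-\xi}}\;e^{-u/2}. \tag{14}
$$

The prefactor bounds the trials factor of the scan. Table I lists the resulting thresholds for $T=\tau_1$, which is close to the case of GW190521.

| False alarm probability | One start time, $d=2$ | Scan, $d=2$ | Scan, $d=4$ |
|---|---|---|---|
| $0.02$ | 2.80 | 3.68 | 4.31 |
| $0.004$ | 3.33 | 4.15 | 4.75 |
| $2.9\times10^{-7}$ ($5\sigma$) | 5.49 | 6.14 | 6.65 |

*Table I. Sufficient thresholds on $\sqrt{X_t}$. The scan columns evaluate Eq. (11) with $\Lambda=d$ and $\xi=3$.*

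## VI. Tests with unknown mass and spin

The mass and spin enter the waveform non-linearly, and substituting their best-fit values in Theorem 2 is not justified at finite SNR. We instead require a detection at every point of a confidence set, following Berger and Boos [18]. We build that set from an evidence, as in [9,19].

Let $h_\eta$ be any smooth null family, with $\eta$ in a compact set $H\subset\mathbb R^k$. It may include overtones. It may also consist of complete merger waveforms with only $\ell=2$ modes, like the injections of [4]. For each $\eta$, let $\mathcal N_\eta$ be the span of the derivatives $\partial h_\eta/\partial\eta_i$. Let $g_{\eta,1},\dots,g_{\eta,d}$ span the sub-dominant mode for the mass and spin of $\eta$. We assume that the corresponding $G_{t_b}$ is positive definite.

Fix $\xi>0$, $0<\alpha<Q_d(d)$, $0<\beta<1$, and any prior $\varpi$ on $H$. The test has three steps.

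1. Compute $X_t(\eta)$ and $\Lambda(\eta)$ from Eqs. (9) and (10), using $\mathcal N_\eta$, $g_\eta$ and the residual $s-h_\eta$. Let $u(\eta)>d$ be the threshold at which the right side of Eq. (11) equals $\alpha$.
2. Form the set $\mathcal C_t=\{\eta:L_t(h_\eta)>\beta Z(t)\}$, where $Z(t)=\int L_t(h_\eta)\,d\varpi(\eta)$. It is not empty, since $Z(t)\le\max_\eta L_t(h_\eta)$.
3. Report a detection at $t$ if $X_t(\eta)\ge u(\eta)$ for all $\eta\in\mathcal C_t$.

For a single Kerr mode with free amplitudes, $\mathcal N_\eta$ is spanned by the mode itself and by its two quadratures multiplied by time. This space is translation invariant, so $\Lambda(\eta)$ is given by Proposition 2.

**Theorem 3.**

*(a) For every $\eta_0\in H$, every onset time, every grid and every noise covariance, the false alarm probability is at most $\alpha+\beta$.*

*(b) Let $\eta_0$ be an interior point of $H$ near which $h_\eta$ and $g_\eta$ are twice continuously differentiable and $\varpi$ has a density bounded away from zero. Suppose that $\|h_\eta-h_{\eta_0}\|_{t_b}\ge c_0|\eta-\eta_0|$ on $H$ for some $c_0>0$. Let the data be $s=h_{\eta_0}+\sigma(g+n)$, analysed with covariance $\sigma^2C$, where $g$ is a fixed sub-dominant mode or zero. Then for each noise realization, as $\sigma\to0$,*

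$$
\max_t\sup_{\eta\in\mathcal C_t}\left|\sqrt{X_t(\eta)}-\sqrt{X_t(\eta_0)}\right|=O\!\left(\sigma\ln\frac1\sigma\right). \tag{15}
$$

*The detection probability converges to that of the test $\max_tX_t(\eta_0)\ge u(\eta_0)$.*

*Proof of (a).* A false alarm at $t$ requires either $\eta_0\notin\mathcal C_t$ or $X_t(\eta_0)\ge u(\eta_0)$. The first means that $Z(t)/L_t(h_{\eta_0})\ge1/\beta$. This ratio is a Bayes factor with fixed priors, whose null model is the single waveform $h_{\eta_0}$. By Theorem 1 with $\kappa=1$, the probability that this happens at any $t$ is at most $\beta$. The residual $s-h_{\eta_0}$ is pure noise, so by Theorem 2 the probability that the second happens at any $t$ is at most $\alpha$. ∎

Part (b) is proved in Appendix B. In that limit the SNR of the dominant mode grows as $1/\sigma$, while the SNR of the sub-dominant mode stays fixed. The statistic $X_t(\eta_0)$ is then the usual likelihood ratio of the problem linearized about the true signal. The guarantee in (a) thus costs no sensitivity in the limit, for any fixed $\beta$. The prior $\varpi$ affects the sensitivity of the test, but not its validity.

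## VII. Conclusions

The $1/b$ rule for the time-maximized $(3,3,0)$ Bayes factor was previously supported by 500 injections on one grid. We have proved it with an explicit constant, for all thresholds and grids, and shown that it can fail for overtones. We have also given a test whose false alarm probability is bounded for each individual signal, at any SNR and at significance levels that injection campaigns cannot reach.

These results have limits. They assume Gaussian noise of known covariance, so injections into detector data are still needed to check for noise artefacts. The bound for GW190521 supports the value 0.02 but does not lower it. It is an average over the single-mode prior, which differs from the injection population of [4]. We have not treated the agnostic statistic $\zeta$ of that paper. Finally, we have not applied the test of Sec. VI to data. It is valid at the SNR of GW190521, but its sensitivity there remains to be measured.

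## Appendix A: Lower bound for the time-maximized Bayes factor

Let $c\in\mathbb R^2$ be the sub-dominant amplitude, normalized so that $|c|$ is its SNR at $t=0$. In the idealized search,

$$
L_t(c)=\exp\!\left[c\cdot W(v_t)-\tfrac12|c|^2v_t\right],\qquad v_t=e^{-2t/\tau_1},
$$

where $W$ is a planar Brownian motion in pure noise. Put $x=\sqrt{2\ln b}$. The prior at $t$ has uniform phase, and $|c|$ uniform on $[0,R_t]$ with $R_t=xe^{t\Delta}$.

Let $\hat t$ be the latest time in $[-T,0]$ at which $B\ge b$. Let $E$ be the event that $\hat t$ exists and is negative. By continuity, $B(\hat t)=b$ on $E$. We change measure at this stopping time, a standard device in sequential analysis [20]. Writing $|c|=xk$ and using rotational symmetry,

$$
b\,P_0(E)=\mathbb E_0[B(\hat t)1_E]=\int_0^\infty\mathbb E_{c}\!\left[\frac{x}{R_{\hat t}}\,1_{xk\le R_{\hat t}}\,1_E\right]dk . \tag{A1}
$$

When the signal $c$ is present, $W(v)=cv+W_0(v)$, with $W_0$ a standard Brownian motion that we hold fixed as $x\to\infty$. Bounding $B$ by the maximum likelihood gives, uniformly in $t$,

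$$
\ln B(t)\le\frac{|W(v_t)|^2}{2v_t}=\tfrac12x^2k^2v_t+O(x). \tag{A2}
$$

If $0<k<e^{t\Delta}$, the unit disc around $c$ lies in the support of the prior for large $x$. The prior density there is of order $x^{-2}$. Integrating over this disc gives

$$
\ln B(t)\ge\tfrac12x^2k^2v_t-O(x). \tag{A3}
$$

Now take $k=e^{t'/\tau_1}$ with $-T<t'<0$, so that $k^2v_t=e^{2(t'-t)/\tau_1}$. Recall that $\ln b=x^2/2$. For any small $\varepsilon>0$ and large $x$, Eq. (A2) gives $B(t)<b$ for all $t\ge t'+\varepsilon$. Since $t'<0$, we have $k<e^{t\Delta}$ for $t$ near $t'$, and Eq. (A3) gives $B(t'-\varepsilon)>b$. Hence $\hat t\to t'$ almost surely, and the bracket in Eq. (A1) tends to $e^{-t'\Delta}$. By Fatou's lemma,

$$
\liminf b\,P_0(E)\ge\int_{-T}^0e^{-t'\Delta}\,\frac{e^{t'/\tau_1}}{\tau_1}\,dt'=\frac{\tau_0}{\tau_1}\left(1-e^{-T/\tau_0}\right).
$$

This proves Eq. (8).

At a fixed $t$, Eq. (2) shows that $b\,P_0(B\ge b)$ is the prior average of $\mathbb E_c[(b/B)1_{B\ge b}]$. By Eqs. (A2) and (A3), $B/b$ tends to $0$ or $\infty$ for almost every $k$ in the prior range. The average therefore tends to zero by dominated convergence. ∎

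## Appendix B: The limit of a loud dominant mode

Here all norms use the unscaled covariance $C$, and constants may depend on the noise realization. Put $w=g+n$ and $e_\eta=h_\eta-h_{\eta_0}$. Then

$$
\ln\frac{L_t(h_\eta)}{L_t(h_{\eta_0})}=\frac{\langle e_\eta,w\rangle_t}{\sigma}-\frac{\|e_\eta\|_t^2}{2\sigma^2}.
$$

On the ball $|\eta-\eta_0|\le\sigma$, the right side is bounded below independently of $\sigma$. Thus $Z(t)\ge c_1\sigma^kL_t(h_{\eta_0})$ for some $c_1>0$. For $\eta\in\mathcal C_t$, the number $y=\|e_\eta\|_t/\sigma$ therefore satisfies

$$
\tfrac12y^2-y\|w\|_t<k\ln(1/\sigma)-\ln(\beta c_1).
$$

Since $\|e_\eta\|_t\ge\|e_\eta\|_{t_b}\ge c_0|\eta-\eta_0|$, it follows that, uniformly on $\mathcal C_t$,

$$
|\eta-\eta_0|=O\!\left(\sigma\sqrt{\ln(1/\sigma)}\right). \tag{B1}
$$

Let $\Pi_{t,\eta}$ be the orthogonal projector onto the span of the $g^\perp_{i,t}$ at $\eta$. Then

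$$
\sqrt{X_t(\eta)}=\left\|\Pi_{t,\eta}\left(w-e_\eta/\sigma\right)\right\|_t .
$$

Taylor expansion about $\eta$ shows that $e_\eta$ is an element of $\mathcal N_\eta$ plus a term of order $|\eta-\eta_0|^2$. The projector annihilates $\mathcal N_\eta$, so Eq. (B1) gives $\Pi_{t,\eta}e_\eta/\sigma=O(\sigma\ln(1/\sigma))$.

The derivatives of $h_\eta$ and the $g_{\eta,i}$ are continuously differentiable near $\eta_0$. They are linearly independent at $\eta_0$, because $c_0>0$ and $G_{t_b}$ is positive definite. Hence $\Pi_{t,\eta}$ is Lipschitz near $\eta_0$, and $(\Pi_{t,\eta}-\Pi_{t,\eta_0})w$ is of the order in Eq. (B1). The grid is finite, so Eq. (15) follows.

Finally, the right side of Eq. (11) is strictly decreasing for $u>d$, so $u(\eta)$ is continuous at $\eta_0$. The variable $X_t(\eta_0)=\|\Pi_{t,\eta_0}w\|_t^2$ does not depend on $\sigma$, and it equals $u(\eta_0)$ with probability zero. For almost every noise realization the two tests therefore agree once $\sigma$ is small enough, and their detection probabilities converge. ∎
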